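\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of radial symmetry for planar Euler flows]
{A short proof of the rigidity of stationary and uniformly rotating
planar Euler flows in the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fan, Wang, Xie and Zhan: a planar
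Euler vorticity $\omega_0\in C^1\cap L^1\cap L^\infty$ that rotates with
angular velocity $\Omega\le\frac12\inf\omega_0$ or
$\Omega\ge\frac12\sup\omega_0$ is radial, and it is centered at the origin
when $\Omega\ne0$.

We apply the isoperimetric inequality to the superlevel sets of the
Bernoulli function rather than to those of the stream function. The
vorticity then cancels from the coarea formula, so the topology of the
streamlines plays no role and no symmetry theorem for semilinear equations
is needed. With minor changes, the argument also removes the $C^1$
hypothesis.

\bigskip
\noindent\textbf{Keywords}: Euler equation, rotating vortices, radial
symmetry, Bernoulli function, isoperimetric inequality.

\bigskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35Q31;
Secondary 35B06, 76B47.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

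\subsection{The Euler equation}
Write $x^\perp=(x_2,-x_1)$ and $\kappa(x)=-\frac{x}{2\pi|x|^2}$, so that
$K=\kappa^\perp$ is the Biot--Savart kernel. The vorticity of an ideal
incompressible fluid in the plane evolves by
\[
 \partial_t\omega+(K*\omega)\cdot\nabla\omega=0,
\]
and this equation is globally well posed in $L^1(\R^2)\cap L^\infty(\R^2)$
\cite{Yudovich}. A profile $\omega_0$ turns rigidly about the origin with
angular velocity $\Omega\in\R$ exactly when
\begin{equation}\label{rot}
 \bigl(K*\omega_0+\Omega x^\perp\bigr)\cdot\nabla\omega_0=0
 \qquad\text{in }\R^2.
\end{equation}
For $\Omega=0$ the profile is stationary. All functions of $|x|$ in this
class solve \eqref{rot}. We are concerned with the range of $\Omega$ in
which only radial solutions exist.

\subsection{Related work}
For simply connected vortex patches, symmetry results go back to Fraenkel
\cite{Fraenkel} and Hmidi \cite{Hmidi}. G\'omez-Serrano, Park, Shi and Yao
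\cite{GPSY} treated patches with sufficiently regular boundary in the sharp
range $\Omega\notin(0,\frac12)$, as well as smooth nonnegative compactly
supported profiles with $\Omega\le0$. By continuous Steiner symmetrization,
Fan, Wang and Zhan \cite{FWZ} reached the range \eqref{threshold} below for
compactly supported $C^2$ profiles and for finite sums of patches bounded
by Jordan curves. Fan, Wang, Xie and Zhan \cite{FWXZ} then removed the
assumption on the support, for $C^1$ profiles.

The idea of proving symmetry by playing the isoperimetric inequality
against a Pohozaev identity is due to Lions \cite{Lions}; see
\cite{KP,Serra} for extensions and \cite{CL,CK} for related arguments on
the whole plane. In a different problem, level curves of the Bernoulli
function were used by Korobkov, Pileckas and Russo \cite{KPR}.

\subsection{Motivation and the main result}
Lions's argument requires the vorticity to be a function of the stream
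function, and \eqref{rot} does not provide such a relation globally. In
\cite[Sections 2--4]{FWXZ} this is overcome by following each component of
each superlevel set of the stream function through the critical levels,
recording the splittings in a defect measure, deriving a semilinear
equation, and finally invoking Lions's theorem. Our purpose is to show that
a different choice of level sets makes these steps unnecessary. We prove
the following statement, which is \cite[Theorem 1.1]{FWXZ}.

\begin{theorem}\label{main}
Let $\omega_0\in C^1(\R^2)\cap L^1(\R^2)\cap L^\infty(\R^2)$ solve
\eqref{rot}, where
\begin{equation}\label{threshold}
 \Omega\le\frac12\inf_{\R^2}\omega_0
 \qquad\text{or}\qquad
 \Omega\ge\frac12\sup_{\R^2}\omega_0 .
\end{equation}
Then $\omega_0(x)$ depends only on $|x-x_0|$ for some $x_0\in\R^2$. When
$\Omega\ne0$, this holds with $x_0=0$.
\end{theorem}

\begin{remark}
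The center is unique unless $\omega_0\equiv0$. Indeed, the point
reflections in two distinct centers compose to a nonzero translation, and
no nonzero integrable function is invariant under such a map.
\end{remark}

The proof makes so little use of smoothness that it extends to the whole
Yudovich class.

\begin{theorem}\label{weak}
Let $\omega_0\in L^1(\R^2)\cap L^\infty(\R^2)$ satisfy
$\Div\bigl(\omega_0(K*\omega_0+\Omega x^\perp)\bigr)=0$ in distributions,
and assume \eqref{threshold} with the essential infimum and supremum. Then
the conclusion of Theorem~\ref{main} holds after modifying $\omega_0$ on a
null set.
\end{theorem}

\begin{remark}
Theorem~\ref{weak} covers patches $\1_D$ with $D$ an arbitrary measurable
set of finite area. The question of relaxing the smoothness of the profile
was raised in the introduction of \cite{FWZ}. We have not found
Theorem~\ref{weak} in the literature.
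\end{remark}

\subsection{Outline of the proof}
Up to a sign, the relative stream function $\Phi$ and the Bernoulli
function $H$ satisfy $-\Delta\Phi=\rho\ge0$ and $\nabla H=\rho\nabla\Phi$.
Let $m(t)$ be the integral of $\rho$ over $\{H>t\}$. Since
$\rho/|\nabla H|=1/|\nabla\Phi|$ on regular levels, the divergence theorem
and the coarea formula give
\[
 m(t)=\int_{\{H=t\}}|\nabla\Phi|\dd\cH^1,\qquad
 -m'(t)=\int_{\{H=t\}}\frac{\dd\cH^1}{|\nabla\Phi|}.
\]
The density $\rho$ has disappeared, so it does not matter whether it takes
the same value on the different components of a level set. By the
Cauchy--Schwarz and isoperimetric inequalities, the defect
\[
 \delta(t)=m(t)^2-8\pi\int_{\R^2}(H-t)_+\dd x
\]
is nonnegative and nonincreasing. If it vanishes, almost all level sets are
circles, and differentiating the center of mass shows that they are
concentric. It remains to see that $\delta$ tends to zero at the lowest
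levels. For $\Omega=0$ this follows by symmetrizing one double integral,
a device familiar from the work of Delort \cite{Delort} and Schochet
\cite{Schochet}. For $\Omega\ne0$ it follows from a Pohozaev identity on
distant streamlines and Young's convolution inequality.

Several ideas are taken from \cite{FWXZ}: the normalization of $\Phi$, the
comparison of a squared mass with $8\pi$ times an integral of $H$, and, for
$\Omega\ne0$, the bound of the defect by an angular energy that is then
averaged over streamlines \cite[Lemma 6.4 and Proposition 6.5]{FWXZ}. The
simplification comes from slicing by $H$, from the center-of-mass argument,
and from Lemmas~\ref{virial} and~\ref{angular}, which replace the dyadic
estimates of \cite[Appendix A]{FWXZ}. No result of \cite{FWXZ} is assumed.

\subsection{Organization of the paper}
Section~\ref{s2} proves the monotonicity of $\delta$, and Section~\ref{s3}
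deduces symmetry from its vanishing. Sections~\ref{s4} and~\ref{s5} prove
Theorem~\ref{main} for $\Omega=0$ and $\Omega\ne0$. Section~\ref{s6}, which
is not needed for Theorem~\ref{main}, deals with weak solutions. Two
elementary lemmas on the kernel $\kappa$ are proved in Appendix~\ref{app}.

\section{The Bernoulli function and the mass-square inequality}\label{s2}

We write $B_R=\{|x|<R\}$, $|E|$ for area, $\cH^1$ for length, and $n$ for
the outer unit normal. Besides Sard's theorem and interior regularity for
the Laplacian, we use three classical facts. In the first two, $u$ is a
function on $\R^2$.
\begin{itemize}
\item If $u\in W^{1,1}_{\loc}$, then $\nabla u=0$ a.e.\ on $\{u=0\}$
\cite[Theorem 6.19]{LL}.
\item If $u$ is locally Lipschitz and $q\ge0$ is Borel, then
$\int q|\nabla u|\dd x=\int_\R\int_{\{u=s\}}q\dd\cH^1\dd s$
(the coarea formula \cite[Section 3.4]{EG}).
\item A nonempty bounded open set $E$ with $C^1$ boundary, connected or
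not, satisfies $\cH^1(\partial E)^2\ge4\pi|E|$, with equality only for a
disk \cite[Theorem 14.1]{Maggi}.
\end{itemize}

\subsection{A normalized stream function}
Let $\omega_0$ be as in Theorem~\ref{main}. By \eqref{threshold}, there is
$\sigma\in\{-1,1\}$ for which
\[
 g:=\sigma\omega_0,\qquad b:=-2\sigma\Omega
 \qquad\text{satisfy}\qquad \rho:=g+b\ge0 .
\]
Since $g$ is integrable, $b$ cannot be negative, so $b=2|\Omega|$. By
Lemma~\ref{potential}(i), there is a function $\varphi$ with $\varphi(0)=0$
and bounded gradient $\nabla\varphi=\kappa*g$. It solves
$-\Delta\varphi=g\in C^1$, and hence $\varphi\in C^2$. Put
\[
 \Phi:=\varphi-\frac b4|x|^2 .
\]
Then $(\nabla\Phi)^\perp=\sigma(K*\omega_0+\Omega x^\perp)$, so \eqref{rot}
says that the $C^1$ field $\rho\nabla\Phi$ has zero curl. We obtain a
Bernoulli function $H\in C^2(\R^2)$, determined up to a constant, with
\begin{equation}\label{system}
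 -\Delta\Phi=\rho\ge0,\qquad \nabla H=\rho\nabla\Phi .
\end{equation}

\subsection{The superlevel sets of $H$}
In the rest of this section and in Section~\ref{s3} we assume that
\begin{equation}\label{limit}
 H(x)\to\ell\in[-\infty,\infty)\qquad\text{as }|x|\to\infty .
\end{equation}
This will be verified with $\ell=0$ for $\Omega=0$, and with $\ell=-\infty$
for $\Omega\ne0$. Let $T:=\sup H<\infty$. For $t>\ell$, the sets
$E_t:=\{H>t\}$ and $\Sigma_t:=\{H=t\}$ are bounded, and we define
\[
 m(t):=\int_{E_t}\rho\dd x,\qquad
 \delta(t):=m(t)^2-8\pi\int_{\R^2}(H-t)_+\dd x .
\]

\begin{lemma}\label{slices}
For every continuous function $f$ and every $t>\ell$,
\begin{equation}\label{coarea}
 \int_{E_t}f\rho\dd x
 =\int_t^\infty\int_{\Sigma_s}\frac{f}{|\nabla\Phi|}\dd\cH^1\dd s .
\end{equation}
For almost every $t\in(\ell,T)$,
\begin{equation}\label{flux}
 m(t)=\int_{\Sigma_t}|\nabla\Phi|\dd\cH^1>0 .
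\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=\{\nabla\Phi=0\}$. Almost everywhere on $Z$ we have $D^2\Phi=0$,
and hence $\rho=0$. Since $\nabla H=0$ on $Z$, the coarea formula shows
that $\cH^1(\Sigma_s\cap Z)=0$ for a.e.\ $s$. Outside $Z$ we have
$\rho=|\nabla H|/|\nabla\Phi|$. Thus \eqref{coarea} is the coarea formula
for $H$ with the weights $f_\pm\1_{E_t\setminus Z}/|\nabla\Phi|$.

By Sard's theorem, almost every $t\in(\ell,T)$ is a regular value of
$H\in C^2$. For such $t$, the nonempty set $E_t$ has $C^2$ boundary
$\Sigma_t$. On this boundary $\rho>0$, $\nabla\Phi\ne0$, and
\begin{equation}\label{normal}
 n=-\frac{\nabla H}{|\nabla H|}=-\frac{\nabla\Phi}{|\nabla\Phi|}.
\end{equation}
Integrating $\rho=-\Delta\Phi$ over $E_t$ gives \eqref{flux}.
\end{proof}

\begin{proposition}\label{monotone}
The function $\delta$ is nonnegative and nonincreasing on $(\ell,\infty)$.
If $\delta\equiv0$, then for almost every $t\in(\ell,T)$ the set $E_t$ is a
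disk with boundary $\Sigma_t$, and its center $a_t$ satisfies
\begin{equation}\label{circle}
 \nabla\Phi(x)=m(t)\,\kappa(x-a_t)\qquad\text{for }x\in\Sigma_t .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{coarea} with $f=1$ and the identity
$\int(H-t)_+\dd x=\int_t^\infty|E_s|\dd s$, both $m$ and $\delta$ are
locally absolutely continuous. For almost every $t\in(\ell,T)$,
Lemma~\ref{slices} and the Cauchy--Schwarz and isoperimetric inequalities
give
\begin{equation}\label{key}
 -\frac12\delta'(t)
 =\int_{\Sigma_t}|\nabla\Phi|\dd\cH^1
  \int_{\Sigma_t}\frac{\dd\cH^1}{|\nabla\Phi|}-4\pi|E_t|
 \ge\cH^1(\Sigma_t)^2-4\pi|E_t|\ge0 .
\end{equation}
Since $\delta(t)=0$ for $t\ge T$, the first assertion follows.

If $\delta\equiv0$, both inequalities in \eqref{key} are equalities for
almost every $t\in(\ell,T)$. Then $E_t$ is a disk and $|\nabla\Phi|$ is
constant on $\Sigma_t$, so \eqref{flux} and \eqref{normal} give
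\eqref{circle}.
\end{proof}

\section{Rigidity via the vanishing of $\delta$}\label{s3}

We now show that the circles found in Proposition~\ref{monotone} share
their center.

\begin{proposition}\label{rigid}
Suppose that $\ell<T$ and $\delta\equiv0$. Then there is $a\in\R^2$ such
that $a_t=a$ for almost every $t\in(\ell,T)$, and the measure
$\rho\1_{\{H>\ell\}}\dd x$ is invariant under rotations about $a$.
\end{proposition}

\begin{proof}
Let $N(t):=\int_{E_t}x\rho\dd x$, which is locally absolutely continuous by
\eqref{coarea}. For almost every $t\in(\ell,T)$, \eqref{circle} shows that
both $|\nabla\Phi|$ and $\Phi$ are constant on the circle $\Sigma_t$.
Therefore \eqref{coarea} and Green's formula give, respectively,
\[
 N'(t)=-\int_{\Sigma_t}\frac{x}{|\nabla\Phi|}\dd\cH^1=m'(t)\,a_t,
 \qquad
 N(t)=\int_{\Sigma_t}\bigl(\Phi\,n-x\,\partial_n\Phi\bigr)\dd\cH^1
 =m(t)\,a_t .
\]
By \eqref{flux} and monotonicity, $m>0$ on all of $(\ell,T)$. Hence $N/m$
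is locally absolutely continuous there, with derivative zero almost
everywhere. So $N/m$ is a constant $a$, and $a_t=a$ for almost every $t$.

It follows that the right-hand side of \eqref{coarea} is unchanged when
$f\in C_c(\R^2)$ is composed with a rotation about $a$. Letting
$t\searrow\ell$ proves the invariance.
\end{proof}

\section{Proof of Theorem \ref{main} with $\Omega=0$}\label{s4}

Here $\rho=g\in L^1\cap L^\infty$ and $\nabla\Phi=\kappa*\rho$. We may
assume that $\Gamma:=\int\rho\dd x>0$, since otherwise $\omega_0\equiv0$.
The field $F:=\rho\nabla\Phi$ has zero curl and lies in $L^1\cap L^\infty$.
By Lemma~\ref{potential}, we can fix the constant in $H$ by taking
\begin{equation}\label{Hformula}
 H(x)=-\int_{\R^2}\kappa(x-y)\cdot F(y)\dd y ,
\end{equation}
and then \eqref{limit} holds with $\ell=0$.

\begin{lemma}\label{virial}
As $R\to\infty$, we have $8\pi\int_{B_R}H\dd x\to\Gamma^2$.
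\end{lemma}

\begin{proof}
The field generated by a uniform disk is $\kappa*\1_{B_R}=-\frac12X_R$,
where
\[
 X_R(x):=x\min\{1,R^2/|x|^2\}.
\]
The map $X_R$ is bounded and $1$-Lipschitz. Since $\kappa$ is odd,
\eqref{Hformula} and Fubini's theorem give
\begin{align*}
 8\pi\int_{B_R}H\dd x=-4\pi\int_{\R^2}X_R\cdot F\dd x
 &=2\iint\frac{X_R(x)\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\dd x\dd y\\
 &=\iint\frac{(X_R(x)-X_R(y))\cdot(x-y)}{|x-y|^2}\,
   \rho(x)\rho(y)\dd x\dd y .
\end{align*}
All the integrals converge absolutely, because $|\kappa|*\1_{B_R}$ and
$|\kappa|*\rho$ are bounded. The last quotient has modulus at most $1$, and
it equals $1$ when $x,y\in B_R$. The lemma follows by dominated
convergence.
\end{proof}

In particular, $8\pi\int H_+\dd x\ge\Gamma^2$. Proposition~\ref{monotone}
and monotone convergence now yield
\[
 0\le\sup_{t>0}\delta(t)=\lim_{t\searrow0}\delta(t)
 =\Bigl(\int_{\{H>0\}}\rho\dd x\Bigr)^2-8\pi\int_{\R^2}H_+\dd x
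 \le\Bigl(\int_{\{H>0\}}\rho\dd x\Bigr)^2-\Gamma^2\le0 .
\]
Thus $\delta\equiv0$, and $\{H>0\}$ carries all the mass of $\rho$; in
particular $T>0$. By Proposition~\ref{rigid}, the measure $\rho\dd x$ is
invariant under rotations about some point. The continuous function
$\omega_0=\sigma\rho$ is therefore radial about that point. \qed

\section{Proof of Theorem \ref{main} with $\Omega\ne0$}\label{s5}

\subsection{Distant streamlines}
Now $b>0$. Fix $R_0>8\|\nabla\varphi\|_{L^\infty}/b$. Since $\varphi(0)=0$,
for $|x|\ge R_0$ we have
\begin{equation}\label{far}
 -x\cdot\nabla\Phi\ge\frac b4|x|^2,\qquad
 |\nabla\Phi|\le b|x|,\qquad
 -\Phi\ge\frac b8|x|^2 .
\end{equation}
Let $s_0:=\max_{|x|\le R_0}(-\Phi)>0$. By \eqref{far}, the pair
$(s,\theta)=(-\Phi(x),\arg x)$ maps $\{\Phi<-s_0\}$ diffeomorphically onto
$(s_0,\infty)\times\mathbb S^1$. For $s>s_0$, the set $D_s:=\{\Phi>-s\}$ is
thus a bounded star-shaped domain containing $\overline{B_{R_0}}$. Its
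boundary is the regular curve $\gamma_s:=\{\Phi=-s\}$, on which
$n=-\nabla\Phi/|\nabla\Phi|$ and $x\cdot n>0$.

\begin{lemma}\label{outer}
There is a nonincreasing function $h$ on $(s_0,\infty)$ such that $H=h(s)$
on $\gamma_s$ and $h(s)\to-\infty$ as $s\to\infty$. In particular,
\eqref{limit} holds with $\ell=-\infty$.
\end{lemma}

\begin{proof}
In the coordinates $(s,\theta)$, the equation $\nabla H=\rho\nabla\Phi$
reads $\partial_\theta H=0$ and $\partial_sH=-\rho\le0$. This gives $h$.
Since $g\in L^1(\R^2)$, almost every ray from the origin satisfies
$\int_0^\infty|g|\,r\dd r<\infty$, where $r=|x|$. Along such a ray,
\[
 \partial_rH=\rho\,\partial_r\Phi\le-\frac b4(b+g)\,r
 \qquad\text{for }r\ge R_0 ,
\]
so $H\to-\infty$. Hence $h(s)\to-\infty$.
\end{proof}

\subsection{Vanishing of the defect}
The quadratic part of $\Phi$ is radial, so the angular component of
$\nabla\Phi$ is
\[
 w:=\frac{x^\perp}{|x|}\cdot\nabla\Phi=\frac{x^\perp}{|x|}\cdot(\kappa*g).
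\]
The next estimate is a variant of \cite[Lemma 6.4]{FWXZ}.

\begin{lemma}\label{boundary}
For every $s>s_0$,
\begin{equation}\label{bound}
 \frac{\delta(h(s))}{s}
 \le64\pi\int_{\gamma_s}\frac{w^2}{|\nabla\Phi|}\dd\cH^1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=h(s)$. From \eqref{system} we get the Pohozaev identity
\begin{equation}\label{poho}
 \Div\Bigl((x\cdot\nabla\Phi)\nabla\Phi-\frac12|\nabla\Phi|^2x+(H-t)x\Bigr)
 =2(H-t).
\end{equation}
Integrating it over $D_s$, we find
\[
 8\pi\int_{\R^2}(H-t)_+\dd x\ge8\pi\int_{D_s}(H-t)\dd x
 =2\pi\int_{\gamma_s}(x\cdot n)|\nabla\Phi|^2\dd\cH^1 .
\]
Since $h$ is nonincreasing, $E_t\subset D_s$. Since $0\in D_s$, we have
$\int_{\gamma_s}|x|^{-2}\,x\cdot n\dd\cH^1=2\pi$. Hence, by the divergence
theorem and the Cauchy--Schwarz inequality,
\[
 m(t)^2\le\Bigl(\int_{\gamma_s}|\nabla\Phi|\dd\cH^1\Bigr)^2
 \le2\pi\int_{\gamma_s}\frac{|x|^2|\nabla\Phi|^2}{x\cdot n}\dd\cH^1 .
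\]
On $\gamma_s$ we have $(|x|^2-(x\cdot n)^2)|\nabla\Phi|^2=|x|^2w^2$.
Subtracting the two estimates and using \eqref{far}, we obtain
\[
 \delta(t)\le2\pi\int_{\gamma_s}\frac{|x|^2w^2}{x\cdot n}\dd\cH^1
 \le\frac{8\pi}{b}\int_{\gamma_s}w^2|\nabla\Phi|\dd\cH^1 .
\]
Finally, $|\nabla\Phi|^2\le b^2|x|^2\le8bs$ on $\gamma_s$ by \eqref{far},
and \eqref{bound} follows.
\end{proof}

We can now finish the proof. Fix $t\in\R$, and choose $s_1>s_0$ with
$h(s_1)\le t$. By Proposition~\ref{monotone},
$0\le\delta(t)\le\delta(h(s))$ for $s\ge s_1$. For large $R$, integrate
\eqref{bound} over $s_1<s<bR^2/8$. The corresponding curves $\gamma_s$ lie
in $B_R$ by \eqref{far}, so the coarea formula and Lemma~\ref{angular} give
\[
 \delta(t)\log\frac{bR^2}{8s_1}\le64\pi\int_{B_R}w^2\dd x=o(\log R)
 \qquad\text{as }R\to\infty .
\]
Thus $\delta\equiv0$. By Proposition~\ref{rigid}, $\rho$ is radial about a
point $a$, and so are $g$ and $\omega_0$.

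By reflection symmetry, $(\kappa*g)(x)$ is then parallel to $x-a$. By
\eqref{circle}, so is $\nabla\Phi(x)$ on some circle centered at $a$. Hence
\[
 \frac b2\,a=(\kappa*g)(x)-\nabla\Phi(x)-\frac b2(x-a)
\]
is parallel to every radius of that circle, which forces $a=0$. \qed

\section{Proof of Theorem \ref{weak}}\label{s6}

Define $g$, $b$, $\rho$ and $\Phi$ as in Section~\ref{s2}. Now
$\Phi\in C^1\cap W^{2,p}_{\loc}$ for every $p<\infty$. The weak equation is
$\Div(g(\nabla\Phi)^\perp)=0$, and $b(\nabla\Phi)^\perp$ is also divergence
free. Thus $\curl(\rho\nabla\Phi)=0$ in distributions, and \eqref{system}
holds almost everywhere with $H$ locally Lipschitz. The proofs of
\eqref{coarea}, \eqref{Hformula} and Lemma~\ref{virial} apply as written.
Additional regularity was used in three places, which we take in turn.

\smallskip
\emph{Step 1. The flux identity \eqref{flux}.}
For $t>\ell$, test $-\Delta\Phi=\rho$ with the compactly supported
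Lipschitz function $(H-t)_+$. Since
$\nabla\Phi\cdot\nabla H=|\nabla\Phi||\nabla H|$, we get
\[
 \int_t^\infty m(s)\dd s=\int_{\R^2}\rho\,(H-t)_+\dd x
 =\int_{E_t}|\nabla\Phi||\nabla H|\dd x
 =\int_t^\infty\int_{\Sigma_s}|\nabla\Phi|\dd\cH^1\dd s .
\]
Differentiating in $t$ gives the equality in \eqref{flux}.

\smallskip
\emph{Step 2. The isoperimetric inequality and its equality case.}
The De Giorgi perimeter $P$ of any nonempty bounded open set $E$ satisfies
\[
 4\pi|E|\le P(E)^2\le\cH^1(\partial E)^2,
\]
and the first inequality is strict unless $E$ is a disk up to a null set;
see \cite[Theorem 14.1]{Maggi} and \cite[Proposition 3.62]{AFP}. Since
$\partial E_t\subset\Sigma_t$, this proves \eqref{key}. It also gives
$\cH^1(\Sigma_t)>0$ for $t\in(\ell,T)$. The positivity in \eqref{flux}
follows, because $\cH^1(\Sigma_t\cap Z)=0$ for almost every $t$.

Suppose that $\delta\equiv0$. For almost every $t\in(\ell,T)$, equality in
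\eqref{key} shows that $E_t$ agrees almost everywhere with a disk $B$, and
that $\cH^1(\Sigma_t)=\cH^1(\partial B)$. Each point of $\partial B$ is a
limit both of points in $E_t$ and of points outside $E_t$. Hence
$\partial B\subset\Sigma_t$, and $\cH^1(\Sigma_t\setminus\partial B)=0$.
Equality in the Cauchy--Schwarz inequality makes the continuous function
$|\nabla\Phi|$ constant on $\partial B$, and
\[
 \int_{\partial B}|\nabla\Phi|\dd\cH^1=m(t)
 =-\int_{\partial B}\partial_n\Phi\dd\cH^1
\]
forces $\nabla\Phi=-|\nabla\Phi|n$ there. So \eqref{circle} holds on
$\partial B$. Replacing $E_t$ and $\Sigma_t$ by $B$ and $\partial B$
changes no integral, and Green's formula on $B$ is valid for
$\Phi\in C^1\cap W^{2,p}_{\loc}$. Proposition~\ref{rigid} therefore remains
true.

\smallskip
\emph{Step 3. Distant streamlines.}
The coordinates $(s,\theta)$ are of class $C^1$. In them $H$ is locally
Lipschitz, with $\partial_\theta H=0$ and $\partial_sH\le0$ almost
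everywhere, so again $H=h(s)$ with $h$ nonincreasing. On almost every ray,
$\partial_rH=\rho\,\partial_r\Phi$ holds for almost every $r$. This gives
Lemma~\ref{outer}. The vector field in \eqref{poho} is continuous and
belongs to $W^{1,p}_{\loc}$, and \eqref{poho} holds almost everywhere. The
divergence theorem on the $C^1$ domain $D_s$ then gives
Lemma~\ref{boundary}.

\smallskip
The concluding arguments of Sections~\ref{s4} and~\ref{s5} now show that
$\omega_0\dd x$ is invariant under rotations about a point, which is the
origin if $\Omega\ne0$. Hence $\omega_0$ agrees almost everywhere with its
average over these rotations. \qed

\appendix

\section{Potential estimates}\label{app}

\begin{lemma}\label{potential}
\textup{(i)} If $f\in L^1(\R^2)\cap L^\infty(\R^2)$, then $|\kappa|*|f|$
and $\kappa*f$ are continuous and tend to zero at infinity. In
distributions, $\curl(\kappa*f)=0$ and $\Div(\kappa*f)=-f$.

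\textup{(ii)} If a vector field $F\in L^1\cap L^\infty$ has zero curl in
distributions, then $F=-\nabla(\kappa_1*F_1+\kappa_2*F_2)$.
\end{lemma}

\begin{proof}
(i) We have $\kappa\1_{B_1}\in L^{3/2}$,
$\kappa\1_{\R^2\setminus B_1}\in L^3$ and $f\in L^3\cap L^{3/2}$. By
H\"older's inequality and the density of $C_c$, the convolution of an
$L^{3/2}$ function with an $L^3$ function is continuous and vanishes at
infinity. The two identities follow by Fubini's theorem from
$\curl\kappa=0$ and the fact that $-\Div\kappa$ is the Dirac mass at the
origin.

(ii) We claim that $\partial_i(\kappa_j*F_j)=\partial_j(\kappa_j*F_i)$ for
all $i,j$. Since $\partial_iF_j=\partial_jF_i$, this holds with the
compactly supported kernel $\kappa\1_{B_R}$ in place of $\kappa$. As
$R\to\infty$ the convolutions converge uniformly, because $F\in L^1$, and
the claim follows. Summing over $j$, we get
$\partial_i\sum_j\kappa_j*F_j=\Div(\kappa*F_i)=-F_i$.
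\end{proof}

\begin{lemma}\label{angular}
Let $g\in L^1(\R^2)\cap L^\infty(\R^2)$ and
$w=\frac{x^\perp}{|x|}\cdot(\kappa*g)$. Then
$\int_{B_R}w^2\dd x=o(\log R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
For $R>1$, split $\kappa$ into three parts, whose norms are
\[
 \|\kappa\|_{L^1(B_1)}=1,\qquad
 \|\kappa\|_{L^2(B_R\setminus B_1)}=\sqrt{\frac{\log R}{2\pi}},\qquad
 \|\kappa\|_{L^\infty(\R^2\setminus B_R)}=\frac1{2\pi R}.
\]
For $f\in L^1\cap L^\infty$, Young's inequality applied to each part gives
\begin{equation}\label{young}
 \|\kappa*f\|_{L^2(B_R)}
 \le\|f\|_{L^2}+\bigl(\sqrt{\log R}+1\bigr)\|f\|_{L^1}.
\end{equation}
Fix $L>0$. The contribution of $g\1_{B_L}$ to $w$ is bounded, and it is
$O(|x|^{-2})$ at infinity because
\[
 x^\perp\cdot\kappa(x-y)=\frac{x^\perp\cdot y}{2\pi|x-y|^2}.
\]
So this contribution belongs to $L^2(\R^2)$. Applying \eqref{young} to the
rest of $g$, we obtain
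\[
 \limsup_{R\to\infty}\frac{\|w\|_{L^2(B_R)}}{\sqrt{\log R}}
 \le\int_{\{|y|\ge L\}}|g|\dd y .
\]
The right-hand side tends to zero as $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{CK} S. Chanillo and M. K.-H. Kiessling,
Conformally invariant systems of nonlinear PDE of Liouville type,
\emph{Geom. Funct. Anal.} 5 (1995), 924--947.

\bibitem{CL} W. Chen and C. Li,
Classification of solutions of some nonlinear elliptic equations,
\emph{Duke Math. J.} 63 (1991), 615--622.

\bibitem{Delort} J.-M. Delort,
Existence de nappes de tourbillon en dimension deux,
\emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem{EG} L. C. Evans and R. F. Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

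\bibitem{FWXZ} B. Fan, Y. Wang, C. Xie and W. Zhan,
Rigidity of stationary and uniformly rotating planar Euler flows in the
$C^1$ Yudovich class, arXiv:2609.30664, 2026.

\bibitem{FWZ} B. Fan, Y. Wang and W. Zhan,
Remarks on radial symmetry of stationary and uniformly-rotating solutions
for the 2D Euler equation, arXiv:2506.05034, 2025.

\bibitem{Fraenkel} L. E. Fraenkel,
\emph{An Introduction to Maximum Principles and Symmetry in Elliptic
Problems}, Cambridge University Press, 2000.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao,
Symmetry in stationary and uniformly rotating solutions of active scalar
equations, \emph{Duke Math. J.} 170 (2021), 2957--3038.

\bibitem{Hmidi} T. Hmidi,
On the trivial solutions for the rotating patch model,
\emph{J. Evol. Equ.} 15 (2015), 801--816.

\bibitem{KP} S. Kesavan and F. Pacella,
Symmetry of positive solutions of a quasilinear elliptic equation via
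isoperimetric inequalities, \emph{Appl. Anal.} 54 (1994), 27--37.

\bibitem{KPR} M. V. Korobkov, K. Pileckas and R. Russo,
Solution of Leray's problem for stationary Navier--Stokes equations in
plane and axially symmetric spatial domains,
\emph{Ann. of Math. (2)} 181 (2015), 769--807.

\bibitem{LL} E. H. Lieb and M. Loss,
\emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lions} P.-L. Lions,
Two geometrical properties of solutions of semilinear problems,
\emph{Applicable Anal.} 12 (1981), 267--272.

\bibitem{Maggi} F. Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
Cambridge University Press, 2012.

\bibitem{Schochet} S. Schochet,
The weak vorticity formulation of the 2-D Euler equations and
concentration-cancellation,
\emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.

\bibitem{Serra} J. Serra,
Radial symmetry of solutions to diffusion equations with discontinuous
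nonlinearities, \emph{J. Differential Equations} 254 (2013), 1893--1902.

\bibitem{Yudovich} V. I. Yudovich,
Non-stationary flows of an ideal incompressible fluid,
\emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
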